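\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{No Screening Is Efficient in Every Market\\ with Independent Values and Convex Scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a planner who allocates heterogeneous objects gains nothing from screening by costly effort. Suppose that values are independent and that each has a density $g$ on a half-line with convex score $g'/g$, as exponential, truncated normal, and truncated Gumbel values do. Then every Bayesian incentive compatible mechanism is weakly dominated, ex ante and for every agent, by one that burns nothing. This holds in finite and continuous markets, with any number of objects, any asymmetries, and any downward-closed constraints. Among translation-closed classes of smooth densities, the domain is maximal. Log-concavity, which suffices for one object, does not suffice for many: burning can be strictly beneficial with five independent uniform values.
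\end{abstract}

\section{Introduction}

A planner who cannot charge for a scarce good can still make people work for it. Queues, paperwork, and booking races identify those who want the good most, but the effort they absorb benefits nobody. The planner must first decide whether to use such devices at all. For a homogeneous good the answer is classical. If values have an increasing hazard rate, a lottery maximizes \emph{residual surplus}, the value of the allocation net of burned effort \citep{HR}. The condition concerns the value distribution alone, so the planner can apply it whatever the supply and the number of agents.

No comparable answer has been available for heterogeneous objects. \citet{NO} obtain one for a symmetric benchmark with a continuum of unit-demand agents, i.i.d.\ values, and equal capacities. There, every winner can be given her favorite object, and under their distributional condition the problem becomes single-dimensional. For unequal capacities and for finite markets they turn to numerical methods. In these markets effort has a second use, steering agents away from overdemanded objects, and the design problem is fully multidimensional. Recent work approximates its value within constant factors \citep{GLT,CLW}. Such guarantees cannot say whether the optimal amount of effort is zero.

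This paper gives a condition on the marginal value distributions under which it is zero in every market. The condition is that each density $g$ lives on a half-line and has a \emph{convex score} $g'/g$. Exponential, truncated normal, and truncated Gumbel densities qualify, as do gamma densities with shape at least one and Weibull densities with shape between one and two.

The first result is that the condition is sufficient. If values are independent and have convex scores, any mechanism can be replaced by one that burns nothing and gives every agent at least the same expected payoff (Theorems~\ref{thm:cont} and~\ref{thm:finite}). Distributions may differ across agents and objects, and feasibility may be any downward-closed constraint. The proof never solves for an efficient mechanism. It pools the high types on each line in a suitably chosen direction, and shows that a convex score makes the separately pooled lines fit together into one incentive compatible mechanism.

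The second result is that the domain cannot be enlarged. Take any smooth density whose score is not convex. There is a market, with independent values drawn from translates of that density and from convex-score densities, in which burning is strictly beneficial (Theorem~\ref{thm:max}). Burning can also help when values are independent and uniform, and when two truncated normal values are correlated (Theorem~\ref{thm:examples}). The natural conjecture that the single-object theorem extends to log-concave densities is therefore false. With many objects, the third derivative of the log-density matters.

As an application, we prove the optimality of the mechanism that \citet{NO} find numerically under unequal capacities.

\section{Related Literature}

Single-dimensional allocation with wasted payments is well understood \citep{MM,HR,Con,CK}. The closest multidimensional result is that of \citet{NO}. In their symmetric market with a log-concave marginal CDF, no screening is efficient exactly when the favorite-object value is new better than used in expectation. Symmetry lets them cover distributions outside our class. Our theorem drops symmetry, unit demand, and the continuum, and our converse identifies the distributional price of doing so. \citet{Tok25} compares tolls with damages for two goods. \citet{Yang} gives conditions under which costly instruments are redundant when ordinary transfers are available.

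A second line of work studies approximation. \citet{GL}, \citet{ESS}, and \citet{Ezra} compare residual surplus with first-best welfare. \citet{GLT} and \citet{CLW} obtain constant fractions of optimal residual surplus for arbitrary independent values by combining priced and unpriced mechanisms. Our results are exact and concern when the priced mechanisms can be dispensed with.

A third line rules out payments by assumption \citep{HZ,Mir,AS,Tok26}. Since effort can be demanded even where money is prohibited, that assumption is restrictive. We give a domain on which it is without loss of ex ante welfare.

Several ingredients of the proofs are borrowed. We work with convex indirect utilities and, for the converse, with the signed measure obtained by integrating by parts \citep{RC,DDT}. Pooling on a line is a form of ironing \citep{Mye}. The matching in Lemma~\ref{lem:convex} is modeled on transport proofs of the Pr\'ekopa--Leindler inequality \citep[see][]{Gar}, and the role of the score resembles that of the structure conditions for convex solutions of elliptic equations \citep{ALL}. The finite-market implementation combines the coupling of \citet{Str} with surrogate reports \citep{HKM}. The form of the converse follows maximal-domain theorems such as that of \citet{GS}.

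\section{Continuous Market}

\subsection{Model}

There is a unit mass of agents, and there are $K$ object types with capacities $m\in\R_+^K$. An agent's allocation lies in a \emph{consumption set} $X\subset\R_+^K$ that is nonempty, compact, convex, and downward closed: $0\le x'\le x\in X$ implies $x'\in X$. Unit demand is the case $X=\{x\ge0:\sum_kx_k\le1\}$.

Valuation vectors $v$ have a finite mean and a positive density $f$ on an open, possibly unbounded box $V\subset\R_+^K$. An agent who receives $x$ and burns $p\ge0$ has payoff $v\cdot x-p$. A mechanism is a Borel map $(x,p):V\to X\times\R_+$. It is \emph{feasible} if $\E[x(v)]\le m$ and
\[
v\cdot x(v)-p(v)\ge\max\{0,\;v\cdot x(v')-p(v')\}\qquad\text{for all }v,v'\in V.
\]
Its residual surplus is $\E[v\cdot x(v)-p(v)]$.

A \emph{no-screening mechanism} has $p\equiv0$. It may offer a choice among lotteries, but it demands no effort. We say that \emph{no screening is efficient} if the supremum of residual surplus over feasible mechanisms is unchanged when only no-screening mechanisms are allowed.

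\subsection{Efficiency of No Screening}

\begin{definition}[Convex Score]
A density $g$ has a \emph{convex score} if, for some $a\ge0$, it vanishes outside $(a,\infty)$, is positive and differentiable on $(a,\infty)$, and $g'/g$ is convex there. We write $\G$ for the class of such densities.
\end{definition}

Put $\theta=-g'/g$. A concave function on $(a,\infty)$ is either nondecreasing or tends to $-\infty$, and the latter would make $g$ nonintegrable. Hence $\theta$ is nondecreasing, and every member of $\G$ is log-concave, bounded, and has exponential or lighter tails. The class is closed under rescaling, upward translation, and truncation from below. Table~\ref{tab} lists examples.

\begin{table}[ht]
\centering
\caption{Densities with Convex Scores}\label{tab}
\begin{tabular}{ll}
\toprule
Distribution & $\theta(t)=-g'(t)/g(t)$\\
\midrule
Exponential & $1$\\
Gamma, shape $\alpha\ge1$ & $1-(\alpha-1)/t$\\
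Weibull, shape $1\le\alpha\le2$ & $\alpha t^{\alpha-1}-(\alpha-1)/t$\\
Normal with location $\beta$, truncated at $0$ & $t-\beta$\\
Gumbel with location $\beta$, truncated at $0$ & $1-e^{-(t-\beta)}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[No Screening in Continuous Markets]\label{thm:cont}
Suppose that $f(v)=\prod_kg_k(v_k)$ with every $g_k\in\G$. For every $K$, $X$, and $m$, and every feasible mechanism, there is a feasible no-screening mechanism that has at least the same residual surplus and uses no more of any object.
\end{theorem}

The theorem follows from a statement about convex functions that mentions no constraints. Fix $C>0$, and let $\U$ be the set of convex $u:\R^K\to\R$ with $u(0)=0$ whose subgradients lie in $[0,C]^K$. These are indirect utilities: the allocation is $\nabla u$ and the payment is $v\cdot\nabla u-u$. The payment vanishes when $u$ is \emph{homogeneous}, meaning that $u(tv)=tu(v)$ for $t\ge0$ and $v\in\R_+^K$. Write $w\preceq u$ if
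\[
\E[w]=\E[u]\quad\text{and}\quad \E[c(\nabla w)]\le\E[c(\nabla u)]\ \text{ for all convex nondecreasing }c:\R^K\to\R.
\]

\begin{proposition}[Homogeneous Replacement]\label{prop:main}
Suppose that $f=\prod_kg_k$ with every $g_k\in\G$. For every $u\in\U$ there is a homogeneous $w\in\U$ with $w\preceq u$.
\end{proposition}

Appendix~\ref{app:A} contains the proofs. If $u$ is not homogeneous, it is nonlinear on some ray $\R_+z$. On every line parallel to $z$, we replace $u$ above a cutoff by an affine function. The slope is common to all lines, and the cutoff and intercept are chosen to preserve expected utility on the line. Log-concavity implies that the pooled types receive no more of any object than they previously received on average. Taking $z$ with minimal support keeps their allocation nonnegative.

The main difficulty is that types may prefer the pool on another line. Ruling this out amounts to proving that the intercepts form a convex function, and here the convex score is used. The operation strictly reduces $\E[u^2]$, so a minimizer of that quantity among the admissible replacements is homogeneous.

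\begin{remark}
If agents belong to observable classes with different distributions, consumption sets, or welfare weights, Theorem~\ref{thm:cont} applies class by class.
\end{remark}

\subsection{Scope of the Result}

Call a density $g$ \emph{smooth} if, for some $a\ge0$, it vanishes outside $(a,\infty)$, is positive and $C^3$ on $(a,\infty)$, has a bounded derivative on $[a+1,\infty)$, and satisfies $\int_a^\infty(1+t)(g+|g'|)\,dt<\infty$.

\begin{theorem}[Maximal Domain]\label{thm:max}
Let $g\notin\G$ be smooth. There is a continuous market with eight independent values, four distributed as upward translates of $g$ and four with densities in $\G$, in which no screening is not efficient.
\end{theorem}

The auxiliary densities are smooth, and a translation may be by zero. Thus Theorem~\ref{thm:cont} holds for the smooth members of $\G$ and for no larger class of smooth densities closed under upward translation.

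\begin{theorem}[Log-Concavity Is Not Enough]\label{thm:examples}
There are continuous markets in which no screening is not efficient and
\begin{enumerate}
\item[(i)] there are five independent, uniformly distributed values; or
\item[(ii)] there are four values with a log-concave joint density, and the conditional density of each value given the others belongs to $\G$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:B} derives both theorems from one construction. A bundle attracts a thin set of types who are nearly indifferent among several other bundles. At the shadow prices of capacity, the planner would like to lower these types' utility. She can demand effort, which costs all of them equally, or withhold objects, which costs the higher types more. Outside our domain, the thin set can be placed so that its higher types are those she least wants to penalize. Effort is then the better instrument.

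\section{Finite Market}

\subsection{Model}

There is a finite set $I$ of agents with independent types $v^i\in V^i$. Allocation profiles lie in a nonempty, compact, convex, downward-closed set $\mathcal X\subset\R_+^{I\times K}$. For example, $\mathcal X$ may consist of the expected outcomes of lotteries over any downward-closed family of assignments. This covers unit demand with arbitrary capacities, multi-unit demand, and scheduling conflicts.

A mechanism is a Borel map from reported profiles to $\mathcal X\times\R_+^I$. Let $\bar x^i(v^i)$ and $\bar p^i(v^i)$ be agent $i$'s expected allocation and payment when the others report truthfully. The mechanism is \emph{Bayesian feasible} if each $(\bar x^i,\bar p^i)$ satisfies the incentive and participation constraints of Section~3.1.

\subsection{Efficiency of No Screening}

\begin{theorem}[No Screening in Finite Markets]\label{thm:finite}
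Suppose that the values $v^i_k$ are independent, with densities $g^i_k\in\G$. For every $\mathcal X$ and every Bayesian feasible mechanism, there is a Bayesian feasible mechanism with zero payments that gives every agent at least the same ex ante expected payoff.
\end{theorem}

Here feasibility must hold at every profile, so controlling expected resource use is not enough. The comparison for all convex nondecreasing $c$ in Proposition~\ref{prop:main} supplies what is needed. The planner replaces each report by a random surrogate with the same distribution, runs the original allocation rule on the surrogates, and withholds part of the result. No agent's replacement affects anyone else's incentives.

By the revelation principle, the theorem applies to every Bayes--Nash equilibrium of every queue, contest, or first-come-first-served race with voluntary participation and additive, type-independent effort costs. The replacement is Bayesian incentive compatible. We do not claim that it is strategy-proof.

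\section{Application: Unequal Capacities}

Appointment slots rarely come in equal numbers. \citet{NO} consider two object types, unit demand, and independent standard exponential values. Solving a discretized program at $m=(0.4,0.1)$, they find a \emph{random favorite mechanism}: each agent enters a free lottery for one object of her choice. They compute that the market-clearing winning probabilities are $m_k+\sqrt{m_1m_2}$ and that residual surplus is $m_1+m_2+\sqrt{m_1m_2}$. Theorem~\ref{thm:cont} reduces its optimality to a short calculation.

\begin{proposition}\label{prop:RF}
In this continuous market, if $m_1,m_2>0$ and both winning probabilities are at most one, the random favorite mechanism maximizes residual surplus among all feasible mechanisms.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:cont}, it suffices to consider a no-screening mechanism. Let $u(v)=\sup_{v'}v\cdot x(v')$, $\alpha=u(1,0)$, and $\beta=u(0,1)$. Write $\E[u]=m_1+m_2+y$, where we may assume $y>0$. Integration by parts gives $\E[x_1]=\E[u]-\beta$ and $\E[x_2]=\E[u]-\alpha$. Hence $\alpha\ge y+m_1$ and $\beta\ge y+m_2$. Since $u(v)\ge\max\{\alpha v_1,\beta v_2\}$,
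\[
m_1+m_2+y\ge\E\big[\max_k\,(y+m_k)v_k\big]=m_1+m_2+2y-\frac{(y+m_1)(y+m_2)}{m_1+m_2+2y}.
\]
This simplifies to $y^2\le m_1m_2$.
\end{proof}

\section{Concluding Remarks}

With independent values and convex scores, costly effort adds nothing to what a planner can achieve by offering a choice among lotteries. Scarcity, asymmetry, and market size affect which lotteries she should offer, but they give her no reason to demand effort. As Proposition~\ref{prop:RF} illustrates, the best menu can depend on the prior and need not be serial dictatorship.

Two questions remain open. Our counterexamples use polytopes of bundles as consumption sets, so independent log-concave values might still suffice under unit demand. It is also natural to ask when a strategy-proof mechanism in a finite market has a strategy-proof replacement that burns nothing.

\appendix
\part*{Appendix}

\section{Efficiency of No Screening}\label{app:A}

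We define the pooling operation, prove that it preserves convexity, and bound its allocations. We then deduce Proposition~\ref{prop:main} and Theorems~\ref{thm:cont} and~\ref{thm:finite}. Throughout, $g_k\in\G$ is positive on $(a_k,\infty)$, $\theta_k=-g_k'/g_k$, $V=\prod_k(a_k,\infty)$, and $e_k$ is the $k$th unit vector.

\subsection{Pooling along a Direction}

Fix $u\in\U$ that is not homogeneous. For $y\in\R_+^K$, let $s_0(y)\le s_\infty(y)$ be the limits of $u(ty)/t$ as $t\downarrow0$ and $t\to\infty$. They are equal exactly when $u$ is linear on $\R_+y$. Since $u$ is Lipschitz, $u(v+ty)/t\to s_\infty(y)$ for every $v$. By convexity, every slope of $u$ in direction $y$ is at most $s_\infty(y)$.

Among the vectors $z\in\R_+^K$ with $s_0(z)<s_\infty(z)$, choose one whose support $J$ is minimal. For $k\in J$, put $z^k=z-z_ke_k$. Minimality and monotonicity of $u$ give, wherever $u$ is differentiable,
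\begin{equation}\label{eq:minimal}
z^k\cdot\nabla u\le s_\infty(z^k)=s_0(z^k)\le s_0(z).
\end{equation}

Let $D=\{v\in\R^K:v_k\ge a_k\text{ for }k\in J\}$. Each line parallel to $z$ meets $D$ in a half-line. For $v\in D$, let $\E_v$ denote expectation over a random variable $T>0$ with density proportional to
\[
f_v(t)=\prod_{k\in J}g_k(v_k+tz_k).
\]
On a line that meets $V$, the point $v+Tz$ has the conditional distribution of types on the half-line above $v$.

Let $t_0\ge0$ be the least number with $t_0z\in D$, and set
\[
b=\frac{\E_{t_0z}[u((t_0+T)z)]}{\E_{t_0z}[t_0+T]}.
\]
For all $t>0$ we have $s_0(z)\le u(tz)/t<s_\infty(z)$, and the first inequality is strict for large $t$. Hence $0\le s_0(z)<b<s_\infty(z)$. For $v\in\R^K$, define
\begin{equation}\label{eq:A}
A(v)=\min_{\tau:\;v+\tau z\in D}\ \E_{v+\tau z}\big[u(v+(\tau+T)z)-b(\tau+T)\big].
\end{equation}
The minimum exists because the objective is continuous in $\tau$ and, since $b<s_\infty(z)$, tends to infinity. By construction,
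\begin{equation}\label{eq:slide}
A(v+tz)=A(v)+bt\quad(t\in\R),\qquad A(0)\le0.
\end{equation}
Call $v\in D$ a \emph{cutoff} if $\tau=0$ attains the minimum. Every line parallel to $z$ contains a cutoff.

\begin{lemma}[Cutoffs]\label{lem:cut}
Let $v$ be a cutoff, and put $\phi(t)=u(v+tz)-A(v)-bt$.
\begin{enumerate}
\item[(i)] We have $\E_v[\phi(T)]=0$ and $\phi(0)\le0$. For some $t^*>0$, $\phi$ is negative on $(0,t^*)$ and positive on $(t^*,\infty)$.
\item[(ii)] If $v$ is interior to $D$, then $\phi(0)=0$ and $\phi$ is strictly decreasing on $(-\infty,0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:A}, $\int_\tau^\infty\phi f_v\ge0$ for all admissible $\tau$, with equality at $\tau=0$. Small positive $\tau$ give $\phi(0)\le0$. If $v$ is interior, small negative $\tau$ give $\phi(0)\ge0$. The function $\phi$ tends to infinity and has mean zero, so it is negative somewhere in $(0,\infty)$. The remaining claims follow from its convexity.
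\end{proof}

\subsection{Pooling Preserves Convexity}

\begin{lemma}\label{lem:convex}
The function $A$ is convex on $\R^K$.
\end{lemma}

\begin{proof}
Using one fixed large $\tau$ in \eqref{eq:A} shows that $A$ is locally bounded above. It therefore suffices to prove midpoint convexity. By \eqref{eq:slide}, we may take the two endpoints $v^0,v^1$ to be cutoffs. Let $v=(v^0+v^1)/2\in D$.

The function $\Theta(y)=\sum_{k\in J}z_k\theta_k(y_k)$ is concave and nondecreasing on the interior of $D$. For $i=0,1$, let $\phi_i$ be the function of Lemma~\ref{lem:cut} at $v^i$, and put $f_i=f_{v^i}$ and $\Theta_i(t)=\Theta(v^i+tz)=-f_i'(t)/f_i(t)$. At the midpoint, put
\[
\bar\phi(r)=u(v+rz)-\tfrac12\big(A(v^0)+A(v^1)\big)-br,\qquad \bar\Theta(r)=\Theta(v+rz)=-f_v'(r)/f_v(r).
\]
For $s,t>0$ with $s+t=2r$, convexity of $u$ and concavity of $\Theta$ give
\begin{equation}\label{eq:mid}
\bar\phi(r)\le\tfrac12\big(\phi_0(s)+\phi_1(t)\big),\qquad
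\bar\Theta(r)\ge\tfrac12\big(\Theta_0(s)+\Theta_1(t)\big).
\end{equation}
Taking $\tau=0$ in \eqref{eq:A}, we only need to show that $\int_0^\infty\bar\phi f_v\le0$.

\emph{Step 1: Two monotone functions.} For $t>0$, define
\[
\xi_i(t)=\frac1{f_i(t)}\int_t^\infty\phi_if_i=-\frac1{f_i(t)}\int_0^t\phi_if_i .
\]
By Lemma~\ref{lem:cut}, $\xi_i>0$. It is continuously differentiable, with
\begin{equation}\label{eq:ode}
\xi_i'=\Theta_i\xi_i-\phi_i.
\end{equation}
For $0<s<t\le1$ we have $f_i(s)/f_i(t)\le\exp(\max\{\Theta_i(1),0\})$. Hence $\xi_i$ extends continuously by $\xi_i(0)=0$.

We claim that $\xi_i$ is nondecreasing. Otherwise there are $c>0$ and $0<t_1<t_2<t_3$ with $\xi_i(t_1)<c<\xi_i(t_2)$ and $\xi_i(t_3)<c$. The function $(\xi_i-c)f_i$ is then negative at $t_1$, positive at $t_2$, negative at $t_3$, and tends to zero at infinity. Its derivative is $-(\phi_i-c\Theta_i)f_i$. So $\phi_i-c\Theta_i$ takes a negative, a positive, and a negative value, in that order. This is impossible because $\phi_i-c\Theta_i$ is convex.

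\emph{Step 2: Matching their levels.} For $r>0$, let $s(r)$ be the smallest zero on $[0,2r]$ of the continuous nondecreasing function $s\mapsto\xi_0(s)-\xi_1(2r-s)$, and put $t(r)=2r-s(r)$. That function is negative at $0$ and positive at $2r$, so $s(r),t(r)>0$.

If $r'>r$, the function associated with $r'$ is negative below $s(r)$ and nonnegative at $s(r)+2(r'-r)$. Thus $s(\cdot)$ and $t(\cdot)$ are nondecreasing and Lipschitz, with $s'+t'=2$ almost everywhere. Define
\[
\zeta(r)=\xi_0(s(r))=\xi_1(t(r)).
\]
This function is positive and locally Lipschitz on $(0,\infty)$, and $\zeta(0+)=0$.

\emph{Step 3: A differential inequality.} Almost everywhere, $\zeta'=\xi_0'(s)s'=\xi_1'(t)t'$, all factors are nonnegative, and $s't'\le1$. By \eqref{eq:ode} and \eqref{eq:mid},
\[
\zeta'\le\sqrt{\xi_0'(s)\,\xi_1'(t)}\le\tfrac12\big(\xi_0'(s)+\xi_1'(t)\big)\le\bar\Theta\zeta-\bar\phi .
\]
Equivalently, $\bar\phi f_v\le-(\zeta f_v)'$. Hence $\int_\varepsilon^R\bar\phi f_v\le\zeta(\varepsilon)f_v(\varepsilon)$ for $0<\varepsilon<R$. Since $f_v$ is bounded, letting $R\to\infty$ and $\varepsilon\downarrow0$ completes the proof.
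\end{proof}

\subsection{Pooling Saves Resources}

Write $\partial_k^+$ for the right partial derivative.

\begin{lemma}\label{lem:grad}
At every cutoff $v$ and for every $k$,
\begin{equation}\label{eq:grad}
\partial_k^+A(v)\le\E_v[\partial_k^+u(v+Tz)].
\end{equation}
Moreover, all subgradients of $A$ lie in $[0,C]^K$.
\end{lemma}

\begin{proof}
Let $v'=v+\varepsilon e_k\in D$ with $\varepsilon>0$. Taking $\tau=0$ in \eqref{eq:A} at $v'$ gives
\[
A(v')-A(v)\le\E_{v'}[u(v'+Tz)-u(v+Tz)]+\E_{v'}[\phi(T)].
\]
By log-concavity, $\ell=f_{v'}/f_v$ is nonincreasing on $(0,\infty)$. Lemma~\ref{lem:cut}(i) therefore gives $\int_0^\infty\phi f_{v'}\le\ell(t^*)\int_0^\infty\phi f_v=0$, so the last term is nonpositive. Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. The difference quotients of $u$ lie in $[0,C]$, and $f_{v'}\to f_v$ in $L^1(0,\infty)$. This proves \eqref{eq:grad}.

By \eqref{eq:slide}, the derivatives of $A$ are constant along lines parallel to $z$. Hence $\partial_k^+A\le C$ everywhere. If $k\notin J$, neither $D$ nor $f_v$ depends on $v_k$, so $A$ is nondecreasing in $v_k$ because $u$ is.

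Now let $k\in J$. On almost every line parallel to $z$, $A$ is differentiable and $u$ is differentiable at almost every point. At a cutoff $v$ of such a line, \eqref{eq:slide}, \eqref{eq:grad}, and \eqref{eq:minimal} give
\[
z_k\,\partial_kA=b-z^k\cdot\nabla A\ge b-\E_v[z^k\cdot\nabla u(v+Tz)]\ge b-s_0(z)>0.
\]
Thus $\nabla A\in[0,C]^K$ almost everywhere. Convexity extends this to all subgradients.
\end{proof}

\begin{lemma}[Improvement]\label{lem:improve}
If $u\in\U$ is not homogeneous, there is $w\in\U$ with $w\preceq u$ and $\E[w^2]<\E[u^2]$.
\end{lemma}

\begin{proof}
Define
\[
U(v)=\inf_{t\ge0}\{u(v-tz)+bt\},\qquad w=\max\{U,A\}.
\]
Convexity gives $u(-tz)\ge-ts_0(z)\ge-bt$, so $U(0)=0$. The function $U$ inherits the monotonicity and Lipschitz bounds of $u$, and it is convex as a partial infimum of a jointly convex function. Lemmas~\ref{lem:convex} and~\ref{lem:grad} and $A(0)\le0$ now give $w\in\U$.

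Consider a line parallel to $z$ that meets $V$, with cutoff $v$. For $t\ge0$,
\[
U(v+tz)\le u(v)+bt\le A(v)+bt,
\]
so $w=A$ there. If $t<0$ and $v+tz\in V$, then $v$ is interior to $D$, and Lemma~\ref{lem:cut}(ii) gives $U=u>A$ at $v+tz$. Thus the Borel set $P=\{y\in V:w(y)=A(y)\}$ consists of the half-lines above the cutoffs, and $w=u$ on $V\setminus P$. Almost everywhere, $\nabla w=\nabla A$ on $P$ and $\nabla w=\nabla u$ on $V\setminus P$.

On each half-line in $P$, the difference $u-w=\phi$ has conditional mean zero. On almost every such half-line, \eqref{eq:grad} and Jensen's inequality give
\[
c(\nabla A)\le c\big(\E_v[\nabla u(v+Tz)]\big)\le\E_v[c(\nabla u(v+Tz))]
\]
for every convex nondecreasing $c$. Finally, the conditional mean of $u^2-w^2$ is
\[
\E_v\big[\phi(T)^2+2\phi(T)(A(v)+bT)\big]=\E_v[\phi(T)^2]+2b\,\E_v[\phi(T)(T-t^*)]>0.
\]
Each half-line has positive conditional probability. Integrating over lines proves the lemma.
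\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By the Arzel\`a--Ascoli theorem, $\U$ is compact under locally uniform convergence. Along a convergent sequence of convex functions, gradients converge almost everywhere \citep[Theorem~24.5]{Roc}. By dominated convergence, the nonempty set $\{w\in\U:w\preceq u\}$ is closed, and $\E[w^2]$ is continuous on it. Take a minimizer. Since $\preceq$ is transitive, Lemma~\ref{lem:improve} implies that the minimizer is homogeneous.
\end{proof}

\subsection{Implementation}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $(x,p)$ be feasible, choose $C$ with $X\subset[0,C]^K$, and put
\[
\hat u(v)=\sup_{v'\in V}\{v\cdot x(v')-p(v')\}\qquad(v\in\R^K).
\]
On $V$ this is the truthful payoff, and $\nabla\hat u=x$ almost everywhere there. Nonnegative payments give $\hat u(0)\le0$. Apply Proposition~\ref{prop:main} to $u=\hat u-\hat u(0)\in\U$. We obtain a homogeneous $w\preceq u$, and $\E[w]\ge\E[\hat u]$.

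Taking $c(y)=y_k$ gives $\E[\nabla w]\le\E[x]$. Taking $c$ to be the distance to $X-\R_+^K$ gives $\nabla w\in(X-\R_+^K)\cap\R_+^K=X$ almost everywhere on $V$. Since $X$ is closed and convex and $V$ is open, every subgradient of $w$ at a point of $V$ lies in $X$.

Let $x^\circ(v)$ be the subgradient of least norm. Homogeneity gives $v\cdot x^\circ(v)=w(v)\ge0$. For $v,v'\in V$,
\[
v\cdot x^\circ(v)=w(v)\ge w(v')+(v-v')\cdot x^\circ(v')=v\cdot x^\circ(v').
\]
Hence $(x^\circ,0)$ is feasible and has residual surplus $\E[w]$.
\end{proof}

For finite markets we use the following form of Strassen's theorem \citep[see][Section~7.A]{SS}. If bounded random vectors $Y,Z$ satisfy $\E[c(Y)]\le\E[c(Z)]$ for all convex nondecreasing $c$, then they have a coupling in which $Y\le\E[Z\mid Y]$ almost surely.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $X^i$ be the projection of $\mathcal X$ on agent $i$'s coordinates. Apply the preceding proof to $(\bar x^i,\bar p^i)$ and $X^i$. We obtain a rule $y^i:V^i\to X^i$ that is incentive compatible without payments and gives agent $i$ at least her original expected payoff. The vectors $Y=y^i(v^i)$ and $Z=\bar x^i(v^i)$ satisfy the hypothesis of Strassen's theorem.

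Given a report $v^i$, draw $Z$ from the coupling conditional on $Y=y^i(v^i)$. Then draw a surrogate $\tilde v^i$ from the prior conditional on $\bar x^i(\tilde v^i)=Z$. If $v^i$ follows the prior, so does $\tilde v^i$. Moreover, outside a Borel null set of \emph{exceptional} reports,
\[
q^i(v^i):=\E[\bar x^i(\tilde v^i)\mid v^i]\ge y^i(v^i).
\]

If no report is exceptional, draw the surrogates independently and apply the original allocation rule to them. Multiply agent $i$'s allocation of object $k$ by $y^i_k(v^i)/q^i_k(v^i)\in[0,1]$, with $0/0=0$, and average over the draws. If only $i$'s report is exceptional, give her $y^i(v^i)$ and the others nothing. If several reports are exceptional, allocate nothing. Charge no payments.

Convexity and downward closure put every outcome in $\mathcal X$. When the others report truthfully, their reports are almost surely not exceptional, and their surrogates are independent draws from their priors. Agent $i$'s interim allocation at every report $v^i$ is therefore $y^i(v^i)$, which proves the theorem.
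\end{proof}

\section{Markets in Which Screening Helps}\label{app:B}

We first show that an inequality on a two-dimensional section of the type space suffices to construct a market in which screening helps. We then exhibit such sections.

\subsection{From a Section to a Market}

Let $K\ge4$. Fix a density $f_0$ that is positive and continuous on an open box in $\R_+^K$ and zero elsewhere, a closed ball $B_0$ in that box, and a vector $\Lambda\in\R_+^K$. Assume that the distributional derivative $\pi_0=-\Lambda\cdot\nabla f_0$ is a signed measure and that $1+|v|$ is integrable under $f_0$ and $|\pi_0|$. Let $f,\pi,B$ be the translates of $f_0,\pi_0,B_0$ by a vector in $\R_+^K$, and let $\nu=f\,dv$. We write $\nu(u)=\int u\,d\nu$. For Lipschitz $u$, integration by parts gives
\begin{equation}\label{eq:parts}
\pi(u)=\Lambda\cdot\E[\nabla u].
\end{equation}

A \emph{section} consists of linearly independent vectors $z,d$ whose span $L$ misses $B$, a linear complement $W$ of $L$, and a number $s>0$. We use coordinates $v=hy+\sigma d$, with $h>0$, $\sigma\in\R$, and $y\in z+W$. The Jacobian is a constant multiple of $h^{K-2}$. Up to this constant, $\nu$ and $\pi$ are, for $y$ near $z$, integrals over $y$ of slices $\nu_y$ and $\pi_y$ on the $(h,\sigma)$ half-plane. Here
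\[
\nu_y=h^{K-2}f(hy+\sigma d)\,dh\,d\sigma,
\]
and $\pi_y$ will be explicit in each application.

Let $\C=\{(h,\sigma):|\sigma|\le sh\}$. Let $\Gamma$ be the set of concave, positively homogeneous, Lipschitz functions $\gamma:\C\to\R_+$ with $\gamma(1,0)=1$. Every such function satisfies
\begin{equation}\label{eq:gamma}
h-|\sigma|/s\le\gamma(h,\sigma)\le2h.
\end{equation}
The section is \emph{regular} if $\nu_z\neq0$ and
\begin{enumerate}
\item[(a)] for $y$ near $z$, the slices $\nu_y,\pi_y$ are carried by $\C$, and $hy+\sigma d\ge0$ on $\C$;
\item[(b)] $\nu_y(\gamma)$ and $\pi_y(\gamma)$ are finite and continuous at $y=z$, uniformly over $\gamma\in\Gamma\cup\{1\}$.
\end{enumerate}
Put $H=\pi_z(1)/\nu_z(1)$.

\begin{lemma}[Localization]\label{lem:local}
There is $H_0>0$, depending only on $(f_0,B_0,\Lambda)$, with the following property. Suppose that a translate $f$ has a regular section with
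\begin{equation}\label{eq:star}
H>H_0\qquad\text{and}\qquad H>\sup_{\gamma\in\Gamma}\frac{\pi_z(\gamma)}{\nu_z(\gamma)}.
\end{equation}
Then there are a polytope $X$ and capacities $m$ such that no screening is not efficient in the market $(f,X,m)$.
\end{lemma}

\begin{proof}
Let $B$ have center $o$ and radius $20\eta$.

\emph{Step 1: The constant $H_0$.} Suppose that a closed convex set $R$ contains a ball of radius $\eta$ and center $o'$ that lies in $B$. Let $\gamma\ge0$ be concave on $R$. Extending the segment from $v\in R$ through $o'$ by a length $\eta$ shows that $\gamma(v)\le\gamma(o')(1+|v-o'|/\eta)$. Also $\gamma\ge\gamma(o')/2$ within distance $\eta/2$ of $o'$. Since $f$ is bounded below on $B$,
\begin{equation}\label{eq:big}
\int_R\gamma\,d|\pi|\le H_0\int_R\gamma\,d\nu
\end{equation}
for a constant $H_0$ that depends only on $(f_0,B_0,\Lambda)$.

Choose $\lambda>0$ so that $1/\lambda$ is less than $H$ and greater than both right-hand sides in \eqref{eq:star}. Put $\mu=\nu-\lambda\pi$ and $\mu_y=\nu_y-\lambda\pi_y$. Then $\mu_z(1)<0$, and \eqref{eq:gamma} gives $\inf_\Gamma\mu_z(\gamma)>0$. By regularity, for all $y$ near $z$,
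\begin{equation}\label{eq:slices}
\mu_y(1)<0\le\mu_y(\gamma)\qquad(\gamma\in\Gamma).
\end{equation}

\emph{Step 2: The menu.} Take an orthonormal basis $n_0,\dots,n_{K-3}$ of $L^\perp$, with $n_0$ pointing along the projection of $o$. Then $n_0\cdot o>20\eta$ and $n_l\cdot o=0$ for $l\ge1$. Put $q(v)=(n_0\cdot v)/(n_0\cdot o)$ and
\[
Q(v)=\max\Big\{\eta q(v),\ \max_{l\ge1}|n_l\cdot v|-\eta q(v)\Big\}.
\]
This maximum of linear functions is invariant under translation by $L$, zero on $L$, and positive off $L$.

Consider the balls of radius $\eta$ centered at $o$ and at $o\pm6\eta n_l$ for $l\ge1$. They lie in $B$, and on them $1/2\le q\le3/2$ and $Q\ge\eta/2$. On the first ball, the piece $\eta q$ attains the maximum. On the ball at $o\pm6\eta n_l$, the piece $\pm n_l\cdot v-\eta q$ does.

Let $h(v)$ be the linear function that equals one at $z$ and vanishes on $d$ and $W$. For $\delta>0$ and $p\ge0$, define
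\[
u_p(v)=\bar x\cdot v+\max\{Q(v),\,\delta h(v)-p\},
\]
where $\bar x$ is large enough that the gradient of every piece is positive. Let $X$ be the downward closure in $\R_+^K$ of the convex hull of these gradients. Then $u_p$ is the indirect utility from a menu in $X$ in which one bundle costs $p$ and the others are free. Moreover, $u_0(v)=\max_{x\in X}v\cdot x$ on $\R_+^K$.

At $p=0$, the distinguished bundle is strictly preferred on
\[
R_*=\{v:\delta h(v)>Q(v)\}=\{hy+\sigma d:\ h>0,\ \sigma\in\R,\ y\in z+W,\ Q(y-z)<\delta\}.
\]
Fix $\delta$ so small that (a) and \eqref{eq:slices} hold for all these $y$, and that $R_*$ misses the balls above. Let $R_j\subset\R_+^K$ be the closed convex sets on which the other bundles are optimal at $p=0$. They overlap in Lebesgue-null sets, their union is $\R_+^K\setminus R_*$, and each contains one of the balls.

\emph{Step 3: No free menu improves on $u_0$.} Let $u(v)=\sup_{v'}v\cdot x(v')$ be the indirect utility of an incentive compatible no-screening mechanism with allocations in $X$. The function $\gamma=u_0-u$ is positively homogeneous, nonnegative on $\R_+^K$, and concave on $R_*$ and on each $R_j$. On each slice of $R_*$, its restriction to $\C$ is a nonnegative multiple of a member of $\Gamma$. Hence \eqref{eq:slices} gives $\int_{R_*}\gamma\,d\mu\ge0$. By \eqref{eq:big},
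\[
\int_{\R_+^K\setminus R_*}\gamma\,d\mu\ge(1-\lambda H_0)\sum_j\int_{R_j}\gamma\,d\nu\ge0.
\]
Thus $\mu(u)\le\mu(u_0)$.

\emph{Step 4: A small payment does.} By dominated convergence and \eqref{eq:slices},
\[
\lim_{p\downarrow0}\frac{\mu(u_p)-\mu(u_0)}p=-\mu(R_*)>0.
\]
Fix $p>0$ with $\mu(u_p)>\mu(u_0)$, and set $m=\E[\nabla u_p]$. The menu with price $p$ is then feasible. By \eqref{eq:parts}, every feasible no-screening mechanism satisfies
\[
\E[u]\le\mu(u)+\lambda\Lambda\cdot m\le\mu(u_0)+\lambda\Lambda\cdot m<\mu(u_p)+\lambda\Lambda\cdot m=\E[u_p].
\]
The gap is at least $\mu(u_p)-\mu(u_0)$, which does not depend on $u$.
\end{proof}

For $\kappa\in[0,s)$, let $\psi_\kappa(h,\sigma)=(|\sigma|-\kappa h)_+$.

\begin{lemma}\label{lem:sym}
If $\nu_z$ and $\pi_z$ are invariant under $\sigma\mapsto-\sigma$, the second inequality in \eqref{eq:star} follows from
\begin{align}
\pi_z(h)&<H\nu_z(h),\label{eq:one}\\
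\pi_z(\psi_\kappa)&\ge H\nu_z(\psi_\kappa)\qquad(0\le\kappa<s).\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
We may replace $\gamma\in\Gamma$ by its even part in $\sigma$. By concavity, this has the form $h-\int\psi_\kappa\,d\beta(\kappa)$ for a finite nonnegative measure $\beta$. Hence $H\nu_z(\gamma)-\pi_z(\gamma)\ge H\nu_z(h)-\pi_z(h)>0$ and $0<\nu_z(\gamma)\le\nu_z(h)$. It follows that $\pi_z(\gamma)/\nu_z(\gamma)\le\pi_z(h)/\nu_z(h)<H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}

Let $\theta=-g'/g$. Since $g\notin\G$, there is an interval $[t-s,t+s]\subset(a,\infty)$ with $s>0$ on which $\theta''>0$. The even function
\[
S(\tau)=\theta(t+\tau)+\theta(t-\tau)
\]
is then strictly increasing in $|\tau|\le s$.

Under $f_0$, let the values be independent. Values $1$--$4$ have density $g$, values $5$--$7$ are standard exponential, and value $8$ is standard half-normal. Take $\Lambda=e_1+e_2+e_8$ and any admissible ball $B_0$. This fixes $H_0$. We will choose $\varepsilon$ small, then $M$ large, and then $N$ large. Translate values $3$ and $4$ by $\varepsilon N-t$ and value $5$ by $N$. Use the section
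\[
z=(t,t,\varepsilon N,\varepsilon N,N,s,s,M),\qquad d=(1,-1,1,-1,0,1,-1,0),\qquad W=\{v_6=v_7=0\}.
\]

\emph{Regularity.} A point of $L\cap B$ would have $v_5>N$, hence $h>1$ and $v_8>M$. So $L$ misses $B$ for large $M$. On every slice, $v_6=sh+\sigma$ and $v_7=sh-\sigma$, which confines the support to $\C$. For $k\ne6,7$ and large $N$, we have $z_k>s|d_k|$. Thus (a) holds.

On the support of a slice, $h\ge N/y_5$. For $y$ near $z$, values $1$, $2$, and $8$ therefore stay away from the lower ends of their supports, and
\[
\pi_y=\big(\theta(v_1)+\theta(v_2)+v_8\big)\nu_y.
\]
The densities of $\nu_y$ and $\pi_y$ are bounded in absolute value by a constant times $h^7e^{-2sh}$, and they converge almost everywhere as $y\to z$. With \eqref{eq:gamma}, this gives (b). Both $\nu_z$ and $\pi_z$ are even in $\sigma$.

\emph{The limit $N\to\infty$.} Put $h=1+r/N$ and $\sigma=\tau h$, with $r>0$ and $|\tau|\le s$. Up to a constant, the density of $\nu_z$ in $(r,\tau)$ is
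\[
e^{-r}\,h^7e^{-2sh-M^2h^2/2}\,g((t+\tau)h)\,g((t-\tau)h)\,g(t+\varepsilon r+\tau h)\,g(t+\varepsilon r-\tau h).
\]
For $N\ge s/\varepsilon$, every argument of $g$ is at least $t-s$, and $g$ and $g'$ are bounded on $[t-s,\infty)$. So this density and that of $\pi_z$ are $O(e^{-r})$ uniformly in $N$ and $\tau$, even after multiplication by $h$. After division by $\nu_z(1)$, they converge, for each $r$ and uniformly in $\tau$, to $\rho_\varepsilon$ and $(S+M)\rho_\varepsilon$. Here $\rho_\varepsilon$ is the probability density
\[
\rho_\varepsilon(r,\tau)\ \propto\ e^{-r}g(t+\tau)\,g(t-\tau)\,g(t+\varepsilon r+\tau)\,g(t+\varepsilon r-\tau).
\]
Write $\E_\varepsilon$ for the corresponding expectation. Then $H\to M+\E_\varepsilon[S]\ge M+S(0)$, which exceeds $H_0$ for large $M$.

\emph{Condition \eqref{eq:one}.} At $\varepsilon=0$, the variables $r$ and $\tau$ are independent, and the $\varepsilon$-derivative of the unnormalized log-density is $-rS(\tau)$. Boundedness of $g$ and $g'$ justifies differentiating under the integral, which gives
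\[
\frac{d}{d\varepsilon}\Cov_\varepsilon(r,S)\Big|_{\varepsilon=0}=-\E_0\big[(r-\E_0r)(S-\E_0S)\,rS\big]=-\Var_0(r)\Var_0(S)<0.
\]
Fix $\varepsilon>0$ with $\Cov_\varepsilon(r,S)<0$. Since $\pi_z(1)=H\nu_z(1)$,
\[
N\,\frac{\pi_z(h)-H\nu_z(h)}{\nu_z(1)}=\frac{\pi_z(r)-H\nu_z(r)}{\nu_z(1)}\longrightarrow\Cov_\varepsilon(r,S).
\]
Thus \eqref{eq:one} holds for large $N$.

\emph{Condition \eqref{eq:two}.} Let $\chi_N(\tau)$ be the marginal density of the signed measure $h(\pi_z-H\nu_z)/\nu_z(1)$. We must show that
\[
\int_{-s}^s(|\tau|-\kappa)_+\,\chi_N(\tau)\,d\tau\ge0\qquad(0\le\kappa<s).
\]
The functions $\chi_N$ converge uniformly to $S-\E_\varepsilon[S]$ times the positive continuous marginal of $\rho_\varepsilon$. This limit is positive at $\pm s$. Hence there is $s'<s$ such that $\chi_N>0$ on $s'\le|\tau|\le s$ for all large $N$, which settles $\kappa\ge s'$.

For $\kappa\in[0,s']$, the integral converges uniformly to $\Cov_\varepsilon((|\tau|-\kappa)_+,S)$. This covariance is continuous in $\kappa$. It is positive because both variables are nonconstant nondecreasing functions of $|\tau|$. So \eqref{eq:two} holds for large $N$, and Lemmas~\ref{lem:local} and~\ref{lem:sym} complete the proof.\qed

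\subsection{Proof of Theorem~\ref{thm:examples}}

\emph{Part (i).} Let $f=f_0$ be uniform on $(0,1)^4\times(1,2)$. Let $B_0$ be the ball of radius $1/4$ at the center of this box, and let $\Lambda=e_1+e_2$. Then $\pi$ is surface measure on the faces $v_1=1$ and $v_2=1$, minus surface measure on the opposite faces. For small $\varepsilon>0$, take $s=1/2$, any complement $W$, and
\[
z=(1-\varepsilon,\ 1-\varepsilon,\ 1-2\varepsilon^2,\ 1-2\varepsilon^2,\ 1),\qquad d=(1,-1,\varepsilon,-\varepsilon,0).
\]
The plane $L$ meets the closed box in the pentagon
\[
h\ge1,\qquad|\sigma|\le\omega(h):=\min\Big\{1-(1-\varepsilon)h,\ \frac{1-(1-2\varepsilon^2)h}{\varepsilon}\Big\}.
\]
The function $\omega$ is decreasing, and its first term is the smaller on an initial interval of heights $h$. Call the two corresponding sides the \emph{walls}. They lie on $v_1=1$ and $v_2=1$, and the opposite faces are not met. Thus $\nu_z=h^3\,dh\,d\sigma$ on the pentagon, and $\pi_z=h^3\,dh$ on each wall.

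As $\varepsilon\to0$, the pentagon shrinks to $(h,\sigma)=(1,0)$, which corresponds to a vertex of the box. For small $\varepsilon$, therefore, $L$ misses $B$ and the pentagon is interior to $\C$. Also $z_k>s|d_k|$ for all $k$. The pentagon and its walls move continuously with $y$, and $\Gamma$ is uniformly bounded and equi-Lipschitz on compact subsets of the interior of $\C$. So the section is regular.

In the coordinates $h=1+\varepsilon^2r$ and $\sigma=\varepsilon\tau$, the pentagon converges to
\[
\{r\ge0,\ |\tau|\le\min\{1,2-r\}\},
\]
with walls $\{|\tau|=1,\ 0\le r\le1\}$. Its area is $3$ and its walls have total length $2$. Hence $H\sim2/(3\varepsilon)$, which exceeds $H_0$ for small $\varepsilon$. In the limit, the mean of $r$ is $1/2$ on the walls and $7/9$ on the pentagon. This gives \eqref{eq:one}.

Condition \eqref{eq:two} says that the mean of $\psi_\kappa$ under $\pi_z$ is at least its mean under $\nu_z$. Let $j(h)=(\omega(h)-\kappa h)_+$, a nonincreasing function. On the walls, $\psi_\kappa=j$. Under $\nu_z$, the conditional mean of $\psi_\kappa$ at height $h$ is $j^2/(2\omega)\le j/2$. The $\nu_z$-mean of $j$ can only increase if we condition on the heights of the walls, since these are the lowest heights. On those heights, the marginal weights of $\nu_z$ and $\pi_z$ are $2h^3\omega(h)$ and $2h^3$, and $\omega$ varies by a factor less than two for small $\varepsilon$. So the $\nu_z$-mean of $j$ is at most twice its $\pi_z$-mean. This proves \eqref{eq:two}, and Lemmas~\ref{lem:local} and~\ref{lem:sym} apply.

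\medskip
\emph{Part (ii).} Let $f_0\propto\exp(-v_1^2+v_1v_2-v_2^2-v_3-v_4)$ on $(0,\infty)^4$. This density is log-concave, and its one-dimensional conditionals are truncated normal or exponential. Take $\Lambda=e_1$ and any admissible $B_0$, and translate value $2$ by $N$. Use the section
\[
z=(M,N,1,1),\qquad d=(0,0,1,-1),\qquad W=\{v_3=v_4=0\},\qquad s=1,
\]
with $N>2M$. On the support of $\nu_z$ we have $h\ge1$ and $v_1\ge M$, so $L$ misses $B$ for large $M$. Nearby slices avoid the face $v_1=0$, and regularity follows by dominated convergence as in the proof of Theorem~\ref{thm:max}.

We have $\pi_z=S\nu_z$, where $S=2Mh-N(h-1)$ is strictly decreasing in $h$. Under the normalized measure $\nu_z$, the ratio $\sigma/h$ is independent of $h$. Hence, for every $\gamma\in\Gamma$,
\[
\frac{\pi_z(\gamma)}{\nu_z(\gamma)}=\frac{\nu_z(hS)}{\nu_z(h)}<\frac{\nu_z(S)}{\nu_z(1)}=H.
\]
As $N\to\infty$, the variable $r=N(h-1)$ converges, together with its mean, to the law with density proportional to $e^{Mr-r^2}$ on $r>0$. That law has mean at most $M/2+1$. So the limit of $H$ is at least $3M/2-1$. Taking $M$ and then $N$ large gives \eqref{eq:star}, and Lemma~\ref{lem:local} applies.\qed

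\end{document}
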